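\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}[1]{\mathbf{1}\{#1\}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\hR}{\hat{\mathcal{R}}}

\title{\bf Searching for local associations without cloaking the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adaptive local knockoff filter controls the false discovery rate (FDR) for data-driven subgroup hypotheses, provided the subgroups are learned from a cloaked data set that hides which values are real and which are knockoffs. We obtain the same finite-sample conditional guarantee for subgroups learned from the real data by any algorithm. The subgroups may overlap and may involve other explanatory variables. Suppose one swap changes the counts of the other positive and negative statistics by at most $\Delta$. Then it suffices, to first order, to replace the number $d$ of negative statistics by $d+2|N(0,1)|\sqrt{(1+\alpha)\Delta d}$. Both the constant and the half-normal law are optimal among corrections of this form. Without any bound on $\Delta$, a second filter remains valid, and its probability of missing any of the uncorrected discoveries has the minimax order.
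\end{abstract}

\section{Introduction}

\subsection{Motivation}

A genetic variant may influence a trait in one sex only, or only among carriers of another variant. Such subgroups are seldom known in advance, so one data set must both suggest and test them.

\citet{GSSS} proposed the adaptive Local Knockoff Filter (aLKF) for this task. Their main result, Theorem~2, bounds the FDR conditional on the learned hypotheses under three restrictions. The learner sees only \emph{cloaked} data, in which each entry is exchanged with its knockoff with probability one half. The subgroups for each variable are disjoint and are defined by covariates that are not being tested. Finally, a swap within one subgroup must leave all other importance scores unchanged. Together these make the null signs independent coin flips. However, cloaking discards information, and the authors leave interactions between explanatory variables open. We ask what it costs to drop all three restrictions.

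\subsection{Main Contributions and Outline}

Section~\ref{sec:methods} turns any learner and any scores into statistics that change sign under their own swap. A swap may now disturb other statistics, and we measure this by a number $\Delta$, the \emph{interference}. For the aLKF, $\Delta=0$.

Theorem~\ref{thm:main} shows that a random correction to the knockoff threshold gives conditional FDR control for every $\Delta$. The case $\Delta=0$ contains the theorem of \citet{GSSS}. Theorem~\ref{thm:sharp} shows that the leading term of the correction is optimal, and that no deterministic multiple of $\sqrt d$ can replace it.

Theorem~\ref{thm:any} gives a filter whose validity requires no bound on the interference. On any data set with interference at most $\Delta$, it retains all $r$ discoveries of the uncorrected filter with probability at least $1-5\sqrt{\Delta/(\alpha r)}$. By Theorem~\ref{thm:lower}, no valid procedure improves this order.

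Section~\ref{sec:example} gives a model in which cloaking doubles the sample size needed to find the subgroups. All proofs are in Appendix~\ref{app:proofs}.

\subsection{Related Work}

We build on the knockoff filter \citep{BC,CFJL}. The local hypotheses of \citet{GZ} involve explanatory variables, but their neighborhoods depend on the knockoffs as well. \citet{GS} choose among prespecified resolutions by combining separate knockoff analyses. \citet{GSR} control a conditional subgroup FDR in matched studies, with subgroups built without the treatment assignments.

Dependence among null signs is the obstacle to using the real data. \citet{Zhang} shows that it can invalidate the knockoff threshold, and gives repairs based on joint sign information, such as the odds of a null sign given the other statistics. In our setting these odds can be infinite already when $\Delta=1$. \citet{NF} study $p$-values with a known dependency graph.

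Several ingredients below are borrowed. Charging a false discovery to a swapped data set is the leave-one-out idea of \citet{BCS}. Our second filter uses knockoff e-values \citep{RB} and the randomized e-BH procedure \citep{WR,XR}. Its validity argument is a close relative of conditional calibration \citep{FL,LFL,LR}; the new parts are the bound on its loss and the matching lower bound. Stabilizing a threshold with noise is familiar from differential privacy \citep{DR}.

\section{Methods}\label{sec:methods}

\subsection{Local Conditional Hypotheses and Knockoffs}

We use the model of \citet{GSSS}. Individual $i\in[n]$ has covariates $Z^i$, treated as fixed, variables $X^i\in\mathbb R^p$, knockoffs $\tilde X^i$, and an outcome $Y^i$. Individuals are independent. For each $j$, exchanging $X^i_j$ and $\tilde X^i_j$ preserves the law of $(X^i,\tilde X^i)$. Given $(X^i,\tilde X^i)$, the outcome has an arbitrary unknown law $p^i(\cdot\mid X^i,Z^i)$.

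A hypothesis is a pair $h=(j,G)$, where $G$ is a measurable set of values of $(x_{-j},z)$. It is \emph{null} if, for every $i$, the law $p^i(\cdot\mid X^i,Z^i)$ is almost surely a function of $X^i_{-j}$ on the event $(X^i_{-j},Z^i)\in G$. Hypotheses range over a countable family, and $\mathcal H_0$ denotes the null ones. When $G$ depends only on $z$, these are the local hypotheses of \citet{GSSS}. For a set $\hR$ of rejections, $\FDP=|\hR\cap\mathcal H_0|/\max(1,|\hR|)$.

Let $\omega$ collect the data $(\mathbf X,\tilde{\mathbf X},\mathbf Y,\mathbf Z)$, a cloaked copy of them, and any independent random seeds used by the learner. The \emph{swap} $s_h$ exchanges $X^i_j$ and $\tilde X^i_j$ for all $i$ with $(X^i_{-j},Z^i)\in G$. It leaves the cloaked copy and the seeds alone. Applying it twice restores $\omega$.

\subsection{Test Statistics from Uncloaked Data}

Let $\hat\nu(\omega)$ be any learned finite set of hypotheses, and let $T_h(\omega)$ be any importance scores. Let $\Gamma(\omega)$ be the information on which we wish to condition. The choice $\Gamma=\hat\nu$ gives the conditional guarantee of the aLKF, and a constant $\Gamma$ gives the ordinary FDR. Define
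\[
W_h(\omega)=\big[T_h(\omega)-T_h(s_h\omega)\big]\,
\I{h\in\hat\nu(\omega)\cap\hat\nu(s_h\omega),\ \Gamma(\omega)=\Gamma(s_h\omega)}.
\]
This takes one extra run of the learner for each proposed hypothesis. Only finitely many $W_h$ are nonzero, and
\begin{equation}\label{eq:anti}
W_h(s_h\omega)=-W_h(\omega),\qquad W_h(\omega)\ne0\ \Longrightarrow\ \Gamma(s_h\omega)=\Gamma(\omega).
\end{equation}
From now on, \emph{statistics} means any measurable family with these properties. For $t>0$, put
\[
R_t=\{h:W_h\ge t\},\qquad N_t=\{h:W_h\le-t\},\qquad r_t=|R_t|,\qquad d_t=|N_t|.
\]
The uncorrected knockoff filter reports the largest $R_t$ with $1+d_t\le\alpha r_t$, which we call $R^*$. Here and below, a filter reports nothing if no threshold qualifies.

The \emph{interference} $\Delta(\omega)$ is the largest absolute change that $s_h$ causes in either of the counts
\[
\#\{g\ne h:W_g\ge t\},\qquad \#\{g\ne h:W_g\le -t\},
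\]
over all $t>0$ and all $h$ with $|W_h(\omega)|\ge t$. It is often bounded by design.
\begin{itemize}
\item In the aLKF, a swap changes neither $\hat\nu$ nor any other statistic. Our $W_h$ are then the aLKF statistics, and $\Delta(\omega)=0$.
\item Suppose each variable $j$ receives at most $L$ subgroups defined by $Z$. Suppose these and their scores are computed from the \emph{real} columns $\mathbf X_j,\tilde{\mathbf X}_j$, together with the cloaked data. A swap then affects only the statistics of its own variable, so $\Delta(\omega)\le L-1$, also when $\Gamma=\hat\nu$.
\item Suppose the analysis of a variable may also read some other real columns and use them to define subgroups, and let $\Gamma$ be constant. If each column is read by at most $b$ analyses, including its own, then $\Delta(\omega)\le bL-1$.
\end{itemize}

\subsection{A Knockoff Filter for Bounded Interference}

\begin{algo}[Corrected Local Knockoff Filter]\label{alg:one}
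The inputs are the statistics, a level $\alpha\in(0,1)$, and an integer $\Delta\ge0$.
\begin{enumerate}
\item Set $\gamma=(1+\alpha)\Delta$. Draw $\xi\sim2\sqrt\gamma\,|N(0,1)|$ independently of $\omega$.
\item Define $Q(v)=Q(v;\xi)=\min_{u\ge v+4\gamma}u\,e^{\xi/\sqrt u}$. The minimizer is $u=\max(v+4\gamma,\xi^2/4)$.
\item Call $t$ \emph{acceptable} if $Q(1+d_t)\le\alpha r_t$. Report the largest $R_t$ with $t$ acceptable.
\end{enumerate}
\end{algo}

Note that $Q(v)=v+\xi\sqrt v+O(\gamma+\xi^2)$. If $\Delta=0$, then $Q(v)=v$ and the output is $R^*$.

\begin{theorem}\label{thm:main}
If $\Delta(\omega)\le\Delta$ almost surely, Algorithm~\ref{alg:one} satisfies $\E[\FDP\mid\Gamma]\le\alpha$.
\end{theorem}

To state the converse, define a \emph{square-root correction} as a random variable $\xi\ge0$, independent of the data and with $\E\xi^2<\infty$, together with a function $Q(v;\xi)$ such that
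\[
\frac{Q(v;\xi)-v}{\sqrt v}\to\xi,\qquad Q(v+1;\xi)-Q(v;\xi)\to1\qquad(v\to\infty).
\]
We also require both expressions to lie in $[0,C(1+\xi^2)]$ for all $v\ge1$ and some constant $C$. Examples are $v+\xi\sqrt v$ and the function in Algorithm~\ref{alg:one}.

\begin{theorem}\label{thm:sharp}
Let $\alpha\le1/4$, $\Delta\ge1$ and $\gamma=(1+\alpha)\Delta$. Suppose Step~3 of Algorithm~\ref{alg:one}, run with some square-root correction, has $\E[\FDP]\le\alpha$ for all models and statistics with $\Delta(\omega)\le\Delta$ almost surely. Then $\xi$ has a density, and
\[
\E\xi^2\ge4\gamma ,
\]
with equality only if $\xi\sim2\sqrt\gamma\,|N(0,1)|$.
\end{theorem}

Thus Algorithm~\ref{alg:one} uses the unique valid law of smallest second moment. A constant $\xi$ fails, however large it is.

\subsection{A Knockoff Filter for Arbitrary Learners}

For an opaque learner, no bound on the interference may be available. The next filter examines the swapped data directly.

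\begin{algo}[Checked Local Knockoff Filter]\label{alg:two}
The inputs are the statistics, a level $\alpha\in(0,1)$, and a number $c\ge0$.
\begin{enumerate}
\item Draw $\zeta\sim\mathrm{Unif}[0,c]$ and $U\sim\mathrm{Unif}(0,1]$, independently of each other and of $\omega$. Set $\phi(r)=\alpha r+\zeta\sqrt r$.
\item Let $S$ be the largest $R_t(\omega)$ with $1+d_t(\omega)\le\phi(r_t(\omega))$.
\item For any data set $\omega'$, let $D(\omega')$ be the largest $N_t(\omega')$ with $d_t(\omega')\le\phi(1+r_t(\omega'))$. For $h\in S$, compute $e_h=\I{h\in D(s_h\omega)}/|D(s_h\omega)|$, where $0/0=0$.
\item Report the largest $R\subseteq S$ such that $\alpha e_h|R|\ge U$ for all $h\in R$.
\end{enumerate}
\end{algo}

The condition in Step~4 is preserved by unions, so the output is well defined.

\begin{theorem}\label{thm:any}
(a) For any statistics and any $c$, Algorithm~\ref{alg:two} satisfies $\E[\FDP\mid\Gamma]\le\alpha$.

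(b) Let $\alpha\le1/2$ and $c=\sqrt{20\alpha\Delta}$. On every data set with $\Delta(\omega)\le\Delta$ and $R^*\ne\emptyset$,
\[
\P(R^*\subseteq\hR\mid\omega)\ge1-5\sqrt{\frac{\Delta}{\alpha|R^*|}}.
\]
\end{theorem}

A wrong guess for $\Delta$ therefore affects only the power. The rate in (b) is optimal among all procedures, whether or not they use thresholds.

\begin{theorem}\label{thm:lower}
There are universal constants $c_0,C_0>0$ with the following property. Let $\alpha\le1/4$, $\Delta\ge1$ and $r\ge C_0\Delta/\alpha$. There exist a law for $(\mathbf X,\tilde{\mathbf X})$, finitely many hypotheses, and statistics for which each swap alters at most $\Delta$ other statistics, such that the following holds. For every procedure that tests these hypotheses with FDR at most $\alpha$ under all outcome laws, some data set has $|R^*|\ge r$ and
\[
\P(R^*\subseteq\hR\mid\omega)\le1-c_0\sqrt{\frac{\Delta}{\alpha r}}.
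\]
\end{theorem}

\section{An Example: The Cost of Cloaking}\label{sec:example}

Fix $p\ge1/\alpha$, and take $p$ cohorts of $N$ individuals. Besides a cohort label, each individual has $m$ independent $\mathrm{Bernoulli}(1/2)$ covariates. All variables and knockoffs are independent fair signs. In cohort $j$, the outcome is $Y=X_j$ if $Z_{\kappa_j}=1$, and is an independent fair sign otherwise. The unknown indices $\kappa_j$ are independent and uniform on $[m]$. Let $I=\frac32-\frac34\log_23\approx0.311$.

\begin{proposition}\label{prop:example}
Let $m=\lceil2^{\lambda N}\rceil$ and $N\to\infty$.

(a) If $\lambda>I/2$, every function of the cloaked data equals $\kappa_j$ with probability tending to zero.

(b) If $\lambda<I$, there is a learner with $\Delta(\omega)=0$ and $\Gamma=\hat\nu$ for which Algorithm~\ref{alg:one} reports exactly the $p$ true subgroups with probability tending to one.
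\end{proposition}

In this model, every implementation of the aLKF needs asymptotically at least twice as many observations to identify the interacting covariates.

\section{Discussion}

Conditional FDR control for data-driven local hypotheses needs neither cloaking nor independent null signs. The relative cost of giving them up is of order $\sqrt{\Delta/(\alpha r)}$, which vanishes as the number of discoveries grows.

Some limitations remain. Both filters are randomized. A hypothesis that is not proposed again after its own swap receives $W_h=0$, so the learner should treat a variable and its knockoff alike. Theorem~\ref{thm:sharp} is a worst-case result, and particular learners may allow smaller corrections. We have not found the best constant in Theorem~\ref{thm:any}(b), and we have not studied either filter empirically.

\appendix
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
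\renewcommand{\thelemma}{A\arabic{lemma}}
\setcounter{equation}{0}

\section{Mathematical Proofs}\label{app:proofs}

\begin{lemma}\label{lem:swap}
Let $h$ be null, and let $f\ge0$ vanish wherever $W_h=0$. Then $\E[f(\omega)\mid\Gamma]=\E[f(s_h\omega)\mid\Gamma]$.
\end{lemma}

\begin{proof}
Let $h=(j,G)$, and fix an individual. Exchanging $X_j$ and $\tilde X_j$ preserves the law of $(X,\tilde X)$ and the event $(X_{-j},Z)\in G$. On this event, the conditional law of $Y$ depends only on $X_{-j}$. Off the event, $s_h$ does nothing. Hence $s_h$ preserves the law of each row, and by independence that of the data.

The conditional law of the cloaked copy depends only on $\mathbf Y$, $\mathbf Z$ and the unordered pairs $\{X^i_j,\tilde X^i_j\}$. It follows that $s_h\omega$ has the law of $\omega$. For measurable $g\ge0$, we get
\[
\E[g(\Gamma(\omega))f(\omega)]=\E[g(\Gamma(s_h\omega))f(s_h\omega)]=\E[g(\Gamma(\omega))f(s_h\omega)],
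\]
where the last step uses \eqref{eq:anti}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:swap} for fixed $\xi$ to each null hypothesis. This gives $\E[\FDP\mid\Gamma]\le\E[\Lambda\mid\Gamma]$, where
\[
\Lambda=\sum_h\frac{\I{h\in\hR(s_h\omega)}}{|\hR(s_h\omega)|}.
\]
Fix $\omega$ with $\Delta(\omega)\le\Delta$. We show that the average of $\Lambda$ over $\xi$ is at most $\alpha$. Only hypotheses with $W_h(\omega)<0$ contribute. List them as $h_1,h_2,\dots$ in order of decreasing $|W_h(\omega)|$.

\emph{Step 1: bounding the terms.} Put $B=4\gamma-\Delta\ge3\gamma$ and
\[
q(v)=q(v;\xi)=Q(v-\Delta;\xi)=\min_{u\ge v+B}ue^{\xi/\sqrt u}.
\]
This is nondecreasing in $v$ and in $\xi$. If $h\in N_t(\omega)$ and $k=d_t(\omega)$, the interference bound gives
\begin{equation}\label{eq:nbr}
q(k)\le Q(1+d_t(s_h\omega))\le q(k+2\Delta),\qquad |r_t(s_h\omega)-1-r_t(\omega)|\le\Delta.
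\end{equation}
Let $K=K(\xi)\ge0$ be the largest $d_t(\omega)$ over thresholds $t$ that are acceptable at $s_h\omega$ for \emph{every} $h\in N_t(\omega)$. It is nonincreasing in $\xi$. By \eqref{eq:nbr}, each of $h_1,\dots,h_K$ contributes at most $\alpha/q(K)$ to $\Lambda$.

If $h_v$ contributes, then some $t$ with $k=d_t(\omega)\ge v$ is acceptable at $s_{h_v}\omega$. Its contribution is thus at most $\alpha/q(v)$.

When $\Delta=0$, this $t$ is acceptable at $s_h\omega$ for every $h\in N_t(\omega)$, so $v\le K$. Since $q(K)=K$, we get $\Lambda\le\alpha$. From now on, let $\Delta\ge1$.

\emph{Step 2: terms with $v>K$ are rare.} Put $s=\sqrt{v+B}$ and $\delta_v=2\gamma/s$. Suppose that $h_v$ contributes, with $t$ and $k$ as above, and that $\xi\ge\delta_v$. Let $u\ge s^2$ attain the minimum in $q(k;\xi)$. Using $u+2\Delta$ as a trial value,
\[
q(k+2\Delta;\xi-\delta_v)+2\alpha\Delta\le(u+2\gamma)e^{(\xi-\delta_v)/\sqrt u}
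\le q(k;\xi)\,e^{2\gamma/u-\delta_v/\sqrt u}\le q(k;\xi).
\]
By \eqref{eq:nbr}, at noise level $\xi-\delta_v$ the threshold $t$ is acceptable at $s_h\omega$ for every $h\in N_t(\omega)$. Thus $K(\xi-\delta_v)\ge v$.

Let $a_v=\sup\{\xi\ge0:K(\xi)\ge v\}$, with $\sup\emptyset=0$. We have shown that $h_v$ contributes only if $\xi\le a_v+\delta_v$. Almost surely, $v>K$ is equivalent to $\xi>a_v$. Writing $F(v)=v/q(v)$, we obtain
\begin{equation}\label{eq:load}
\frac\Lambda\alpha\le F(K)+\sum_{v\ge1}\frac{\I{a_v<\xi\le a_v+\delta_v}}{q(v)}.
\end{equation}

\emph{Step 3: the correction pays for these terms.} Differentiating in $v$,
\[
F'(v)=\frac{1-\theta_v(\xi)}{q(v)},\qquad
\theta_v(\xi)=\Big(1-\frac B{s^2}\Big)\Big(1-\frac\xi{2s}\Big)_+ .
\]
Both $q(v)$ and $\theta_v\in[0,1]$ are nondecreasing in $v$, so $F$ is concave. Also $F(\infty)=1$. Hence $F(K)\le1-\sum_{v>K}F'(v)$. By \eqref{eq:load}, it suffices to show, for every $v\ge1$ and $a\ge0$, that
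\[
\int_a^{a+\delta_v}w(\xi)\,d\xi\le\int_a^\infty(1-\theta_v(\xi))\,w(\xi)\,d\xi,
\qquad w(\xi)=\frac{e^{-\xi^2/(8\gamma)}}{q(v;\xi)} .
\]
This follows by integrating over $[a,\infty)$ the inequality $w(\xi+\delta_v)\ge\theta_v(\xi)w(\xi)$, which we now check. It is trivial if $\xi\ge2s$. Otherwise $q(v;\xi)=s^2e^{\xi/s}$, while $q(v;\xi+\delta_v)\le s^2e^{(\xi+\delta_v)/s}$. Therefore
\[
\frac{w(\xi+\delta_v)}{w(\xi)}
\ge\exp\Big(-\frac{\xi\delta_v}{4\gamma}-\frac{\delta_v^2}{8\gamma}-\frac{\delta_v}s\Big)
=\exp\Big(-\frac\xi{2s}-\frac{5\gamma}{2s^2}\Big)\ge\theta_v(\xi),
\]
because $e^{-x}\ge1-x$ and $B\ge5\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We prove that, for all $0\le A<A'$,
\begin{equation}\label{eq:stein}
4\gamma\,\P(A\le\xi<A')\le\int_A^{A'}\E[\xi\I{\xi>a}]\,da .
\end{equation}
This implies that $\xi$ has a density $f$ with $4\gamma f(a)\le\int_a^\infty xf(x)\,dx$ almost everywhere. Integrating over $a\ge0$ gives $4\gamma\le\E\xi^2$. Equality forces a version of $f$ to satisfy $4\gamma f'(a)=-af(a)$, which identifies the half-normal law.

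Fix $\rho>1$, $\epsilon>0$, and integers $J,M\ge1$ with $M+1$ a power of two. Let $k\to\infty$. Implied constants and $C'$ may depend on all fixed parameters. For $a\in[A,A']$ and $0\le j\le J$, put
\[
k_j=\lceil\rho^jk\rceil,\qquad p_j=\big\lceil\big(k_j+(a-j\epsilon)\sqrt{k_j}\big)/\alpha\big\rceil,\qquad k_{-1}=0 .
\]

\emph{Step 1: a graph of states.} A state is a pair $(\ell,b)$, with $\ell=(\ell_0,\dots,\ell_J)\in\{0,\dots,M\}^{J+1}$ and $b\in\{0,1\}$. Each state has slots for positive and negative statistics at the following magnitudes, listed in decreasing order and common to all states.
\begin{itemize}
\item The top magnitude carries $p_0-2k$ positive slots.
\item Tier $0$ consists of $k$ magnitudes, each with one negative and two positive slots.
\item Tier $j\ge1$ is a single magnitude. The cumulative numbers of negative and positive slots up to this tier are $k_j-\tau_j$ and $p_j+\tau_j$, where
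\[
\tau_j=(\Delta+1)\ell_j-(\Delta-1)\sum_{i<j}\ell_i .
\]
\end{itemize}
Join each negative slot in tier $i$ of $(\ell,b)$ by an edge to its own positive slot of the same magnitude in $(\ell',1-b)$. Here $\ell'$ is $\ell$ with $\ell_i$ replaced by $\min(\ell_i+1,M)$. In tier $i$ of a state, this uses $\mu_i(k_i-k_{i-1})+O(1)$ positive slots, where
\[
\mu_i=\I{\ell_i\ge1}+\I{\ell_i=M}.
\]
In tier $0$ it uses exactly $\mu_0$ per magnitude. Since $\mu_i\le2$ and $\alpha\le1/4$, there are enough slots for large $k$.

\emph{Step 2: a model realizing the graph.} Identify the states with $\mathbb F_2^d$. Introduce one null variable for each edge, labeled by the sum of its two end states. Add $d$ null variables labeled by a basis, whose statistics are zero. Add one non-null variable for each unused positive slot. Each variable is tested in the whole sample.

All entries of $\mathbf X$ are independent fair signs, and $\tilde{\mathbf X}=-\mathbf X$. Each variable $h$ has its own individual. That individual's outcome is $Y^h=X^h_h$ if $h$ is non-null, and is an independent fair sign otherwise. Put $\sigma_h=Y^hX^h_h$, so that $s_h$ flips $\sigma_h$ and no other $\sigma_g$.

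The current state is the sum of the labels of the null variables with $\sigma_h=-1$. It is uniformly distributed. For an edge $h$, let $W_h$ be the signed magnitude of its slot in the current state, or zero if it has none there. For a non-null $h$, use the same definition multiplied by $\sigma_h$. These statistics satisfy \eqref{eq:anti} with constant $\Gamma$, and almost surely they fill the slots of the current state.

A non-null swap changes no other statistic. Crossing an edge from its negative end changes each $\tau_j$ by $\Delta+1$, $1-\Delta$ or $0$, and leaves the counts in tier $0$ unchanged. The counts that exclude the edge itself thus change by $\Delta$, $\Delta$ or $1$ in absolute value, and the same holds in the reverse direction. So $\Delta(\omega)\le\Delta$ almost surely.

\emph{Step 3: decomposing the FDR.} Let $t$ be the selected threshold. Let $g_i$ be the number of negative tier-$i$ slots of magnitude at least $t$, divided by the number of all positive slots of magnitude at least $t$, both counted in the state $\ell=0$. Put $g_i=0$ if nothing is selected. Uniformly in $a$, $\ell$ and $\xi$, we have $\FDP=\sum_i\mu_ig_i+O(1/k)$. FDR control for every $a$ therefore gives
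\begin{equation}\label{eq:split}
\E\int_A^{A'}T_1\,da+\E T_2\le o(1),
\end{equation}
where
\[
T_1=\sqrt k\Big(\frac1\alpha\sum_ig_i-1\Big),\qquad
T_2=\frac{\sqrt k}{\alpha(M+1)}\sum_i\int_A^{A'}\big(g_i|_{\ell_i=M}-g_i|_{\ell_i=0}\big)\,da .
\]
We bound these for fixed $\xi$ and $\ell$. The end of tier $j$ is acceptable if $a$ is above a cutoff $a_j$, and unacceptable if $a$ is below it. With $\tau_0=0$, and up to a rounding error in $[-\alpha,0]$,
\begin{equation}\label{eq:cut}
\sqrt{k_j}\,(a_j-j\epsilon)=Q(1+k_j-\tau_j;\xi)-k_j-\alpha\tau_j .
\end{equation}
In particular, $a_j\to\xi+j\epsilon$.

\emph{Step 4: the term $T_1$.} If the selection stops at the end of tier $j$, then $T_1\ge-A'\rho^{-j/2}-o(1)$.

Otherwise it contains $v<k$ negative slots, where $v=0$ if nothing is selected. Put $r=p_0-2(k-v)$. Then $T_1=-\sqrt k(\alpha r-v)/(\alpha r)$ and $\alpha r\ge k/2$. The threshold with $v+1$ negative slots is unacceptable, so
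\[
(k-v)/2\le\alpha r-v\le Q(v+2;\xi)-v .
\]
Hence $T_1\ge-C'(1+\xi^2)$. Moreover $v/k\to1$, which gives $\liminf T_1\ge-\xi$.

Combining the two cases with the limits of the cutoffs, we find for $a\ne\xi$ that
\[
\liminf T_1\ge-\xi\I{a<\xi}-A'\I{\xi<a\le\xi+J\epsilon}-A'\rho^{-J/2}.
\]

\emph{Step 5: the term $T_2$.} Raising $\ell_i$ from $0$ to $M$ changes $g_i$ only for values of $a$ swept by a moving cutoff. By \eqref{eq:cut} and the bound on the increments of $Q$, we have $|T_2|\le C'(1+\xi^2)$.

For large $k$, distinct cutoffs sweep disjoint intervals. As $a$ increases past $a_j$, for $j\ge1$, the selection moves from the end of tier $j-1$ to the end of tier $j$. Then $g_j/\alpha$ rises by $1-1/\rho+o(1)$. For $i<j$, the ratio $g_i/\alpha$ falls by $(k_i-k_{i-1})(1/k_{j-1}-1/k_j)+o(1)$. These falls also sum to $1-1/\rho+o(1)$.

Raising $\ell_j$ lowers $a_j$, and raising $\ell_i$ with $i<j$ weakly raises $a_j$. So every swept interval contributes nonnegatively to $T_2$. By \eqref{eq:cut}, the lengths of these two kinds of interval are at least
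\[
\frac{M(1+\alpha)(\Delta+1)-\alpha-o(1)}{\sqrt{k_j}}
\quad\text{and}\quad
\frac{M(1+\alpha)(\Delta-1)-\alpha-o(1)}{\sqrt{k_j}},
\]
respectively. Adding the contributions,
\[
\liminf T_2\ge\frac{2\gamma M-2\alpha}{M+1}\Big(1-\frac1\rho\Big)\sum_{j=1}^J\rho^{-j/2}\,\I{A<\xi+j\epsilon<A'} .
\]

Since $\E\xi^2<\infty$, Fatou's lemma applies to \eqref{eq:split}. Now let $M\to\infty$, $\epsilon\downarrow0$, $J\to\infty$ and $\rho\downarrow1$, in this order. Because
\[
(1-1/\rho)\sum_{j\ge1}\rho^{-j/2}=(1+\sqrt\rho)/\rho\to2,
\]
we obtain \eqref{eq:stein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
(a) Fix $\zeta$, and define $e_h$ for every $h$ by the formula in Step~3. Since $\sum_he_h(s_h\omega)\le1$, Lemma~\ref{lem:swap} gives $\sum_{h\in\mathcal H_0}\E[e_h\mid\Gamma]\le1$.

The output $\hR(u)$ at $U=u$ shrinks as $u$ grows. If $h$ is ever rejected, let $u_h$ be the largest $u\le1$ with $h\in\hR(u)$. Then
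\[
\int_0^1\frac{\I{h\in\hR(u)}}{|\hR(u)|}\,du\le\frac{u_h}{|\hR(u_h)|}\le\alpha e_h .
\]
Summing over null $h$ proves (a).

(b) Let $r^*=|R^*|$, and choose $t^*$ with $R_{t^*}=R^*$ and $1+d_{t^*}\le\alpha r^*$.

Suppose first that $\Delta=0$, and let $h\in R^*$. For $t\le t^*$, the inequality in Step~3 at $s_h\omega$ reads $1+d_t(\omega)\le\alpha r_t(\omega)$. Hence $h\in D(s_h\omega)$ and $|D(s_h\omega)|\le\alpha r^*$, which gives $\hR=R^*$.

Now let $\Delta\ge1$ and $\eta=\sqrt{\Delta/(\alpha r^*)}$. We may assume $\eta<1/5$, so that $\zeta\le c\le\alpha\sqrt{r^*}$. For $r\ge r^*$ and $|r'-r|\le\Delta$, it follows that $|\phi(r')-\phi(r)|\le2\alpha\Delta\le\Delta$. Put $g_t=1+d_t-\phi(r_t)$, evaluated at $\omega$. For $t\le t^*$ and $h\in R_t$,
\begin{equation}\label{eq:gap}
\big|d_t(s_h\omega)-\phi(1+r_t(s_h\omega))-g_t\big|\le2\Delta .
\end{equation}
Define $r^\pm=\max\big(\{r^*\}\cup\{r_t:t\le t^*,\ g_t\le\pm2\Delta\}\big)$.

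On the event $E=\{\zeta\sqrt{r^*}\ge2\Delta\}$ we have $g_{t^*}\le-2\Delta$. So some $t^-\le t^*$ has $r_{t^-}=r^-$ and $g_{t^-}\le-2\Delta$, and $R^*\subseteq R_{t^-}\subseteq S$.

Let $h\in R_{t^-}$. By \eqref{eq:gap}, $t^-$ satisfies the inequality in Step~3 at $s_h\omega$, so $h\in D(s_h\omega)$. This set is attained at some $t\le t^-$ satisfying the same inequality, and \eqref{eq:gap} gives $g_t\le2\Delta$. Thus $|D(s_h\omega)|\le\phi(r^+)+2\alpha\Delta$. On $E$, it follows that $R^*\subseteq\hR$ whenever $U\le\alpha r^-/(\phi(r^+)+2\alpha\Delta)$. Using $1-x\le\log(1/x)$,
\begin{equation}\label{eq:fail}
\P(R^*\not\subseteq\hR\mid\omega)\le\frac{2\Delta}{c\sqrt{r^*}}+\E_\zeta\log\frac{r^+}{r^-}+\frac c{2\alpha\sqrt{r^*}}+\frac{2\Delta}{r^*}.
\end{equation}

For $u>r^*$, let $a(u)=\min\{(1+d_t-\alpha r_t)/\sqrt{r_t}:r_t\ge u\}$, with $\min\emptyset=\infty$. If $r^+\ge u$, then $\zeta\ge a(u)-2\Delta/\sqrt u$. If $r^-<u$, then $\zeta<a(u)+2\Delta/\sqrt u$. Therefore
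\[
\E_\zeta\log\frac{r^+}{r^-}=\int_{r^*}^\infty\P_\zeta(r^-<u\le r^+)\,\frac{du}u
\le\int_{r^*}^\infty\frac{4\Delta}{c\,u^{3/2}}\,du=\frac{8\Delta}{c\sqrt{r^*}} .
\]
With $c=\sqrt{20\alpha\Delta}$, the right side of \eqref{eq:fail} is at most $2\sqrt5\,\eta+\eta^2\le5\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $k=\lceil\alpha r\rceil$, $b=\Delta+1$ and $\epsilon=\sqrt{b/k}$. Then $\Delta/(2\alpha r)\le\epsilon^2\le2/C_0$, so $\epsilon$ is small when $C_0$ is large. Also put
\[
r_0=\lceil k/\alpha\rceil,\qquad M=\lceil k/(\alpha b)\rceil,\qquad \beta=\alpha(1+\epsilon),\qquad \pi=\beta/(1+\beta).
\]

Let $\mathbf X$ consist of independent fair signs, with $\tilde{\mathbf X}=-\mathbf X$, and test each variable in the whole sample. The variables form disjoint blocks, with one individual for each block. If a block is active, its individual's outcome is the product of that individual's variables in the block. Otherwise the outcome is an independent fair sign. A variable is thus null exactly when its block is inactive. Let $\sigma$ be the outcome times this product. Swapping a variable flips only the $\sigma$ of its own block. There are three kinds of block:
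\begin{itemize}
\item $r_0-k+1$ active singletons, with statistic $2\sigma$;
\item $k-1$ inactive pairs, with statistics $2\sigma$ and $-2\sigma$;
\item $M$ blocks of size $b$, in which every statistic equals $\sigma$.
\end{itemize}
Make the blocks of the last kind inactive independently with probability $2\pi$. A valid procedure also has FDR at most $\alpha$ under this mixture.

Given the data, a block of the last kind is inactive with probability $\beta$ if $\sigma=1$, and with probability one otherwise. The set $R_2$ always has $r_0\ge r$ elements, and $1+d_2=k\le\alpha r_0$, so $R_2\subseteq R^*$. The fraction of nulls in $R_2$ is $(k-1)/r_0\ge\alpha(1-2/k)$. Every other hypothesis is null with posterior probability at least $\beta$.

The number $V$ of negative blocks of the last kind is $\mathrm{Bin}(M,\pi)$, where $\pi\le1/3$ and $0.8\le M\pi\epsilon^2\le4$. The event $E=\{V\le M\pi(1-\epsilon)\}$ requires a deviation of at most $\sqrt6$ standard deviations. By the Berry--Esseen theorem, $\P(E)\ge c_1$ for a universal $c_1>0$ once $\epsilon$ is small.

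Since $\pi(1-\epsilon)\le\alpha/(1+\alpha)$, on $E$ we have $V\le\alpha(M-V)$. Then $R^*=R_1$, and
\[
|R^*\setminus R_2|=b(M-V)\ge bM/(1+\alpha)\ge r_0/2 .
\]
Consequently, every superset of $R^*$ has posterior expected FDP at least $\alpha(1-2/k+\epsilon\mathbf 1_E/3)$.

Let $\delta$ be the largest value of $\P(R^*\not\subseteq\hR\mid\omega)$ over the finitely many data sets of positive probability. As $2/k\le\epsilon^2$,
\[
\alpha\ge\E[\FDP]\ge(1-\delta)\,\alpha\,(1-\epsilon^2+c_1\epsilon/3).
\]
For small $\epsilon$, this gives $\delta\ge c_1\epsilon/12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The argument is Shannon's random coding theorem and its strong converse, with the covariate columns as codewords.

(a) In cohort $j$, the quantity $\ell=\I{Y=X_j}+\I{Y=\tilde X_j}$ is visible in the cloaked data. Suppose $\kappa_j=\kappa$. Given the cloaked variables and the covariates, the density of $Y$ relative to a fair sign is $\ell$ if $Z_\kappa=1$, and $1$ otherwise.

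Let $P_0$ be the law of the cloaked data with this density replaced by $(1+\ell)/2$. It does not depend on $\kappa$. The likelihood ratio $L_\kappa$ relative to $P_0$ is a product of $N$ independent factors. When $\kappa_j=\kappa$, they equal $1,\frac43,\frac23,2$ with probabilities $\frac12,\frac14,\frac18,\frac18$. Their binary logarithms have mean $I/2$. For $I/2<\lambda'<\lambda$ and any estimator $\hat\kappa$, the law of large numbers gives
\[
\P(\hat\kappa=\kappa_j)\le\P(L_{\kappa_j}>2^{\lambda'N})+\frac{2^{\lambda'N}}m\sum_\kappa P_0(\hat\kappa=\kappa)\to0 .
\]

(b) Fix a small $\delta>0$. Call $\kappa$ compatible with $j$ if at least $(\frac12-\delta)N$ members of cohort $j$ have $Z_\kappa=1$, and either $Y=X_j$ for all of them or $Y=\tilde X_j$ for all of them. If exactly one $\kappa$ is compatible, propose this subgroup for variable $j$. Its score $T_h$ is the sum of $YX_j$ over the subgroup. Each variable has at most one subgroup, learned from its own columns, so $\Delta(\omega)=0$.

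With probability tending to one, $\kappa_j$ is compatible, and $Y$ agrees with each of $X_j$ and $\tilde X_j$ on at most $(\frac34+\delta)N$ members of the cohort. Every other covariate column in the cohort is uniform and independent of these data. Let $H$ be the binary entropy. On this event, the conditional probability that some other column is compatible is at most
\[
2m\,2^{-N}\,2^{N(3/4+\delta)H\left(\frac{1/2-\delta}{3/4+\delta}\right)} .
\]
This tends to zero for small $\delta$, because $1-\frac34H(\frac23)=I>\lambda$.

The same argument applies after swapping within the true subgroup. So, with probability tending to one, the learner proposes the $p$ true subgroups, both on $\omega$ and after each of their swaps. Each $W_h$ is then twice the number of subgroup members with $X_j\ne\tilde X_j$, which is positive with probability tending to one. Since $1\le\alpha p$, all $p$ hypotheses are rejected.
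\end{proof}

\end{document}
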